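# Which rational functions occur in Poincaré series of test ideals and multiplier ideals?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Àlvarez Montaner and Núñez-Betancourt proved that the Poincaré series of the test ideals, or of the multiplier ideals, of an $\mathfrak m$-primary ideal is rational. The series is a finite sum of components, one for each class of jumping numbers modulo $\mathbb Z$. We determine exactly which rational functions occur as components, in every dimension $d\ge2$ and every characteristic. In characteristic $p$ they are the Hilbert series of the finitely generated graded modules over a polynomial ring in $d$ variables that are generated in degrees $0,\dots,d-1$. In characteristic zero they are the nonnegative integer combinations of $T^i/(1-T)^{i+1}$ with $0\le i<d$. In both cases every possibility already occurs in a regular ring. This also answers both questions of Àlvarez Montaner and Núñez-Betancourt.

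## 1. Introduction

Let $(R,\mathfrak m)$ be a local ring of dimension $d\geq 1$ and $\mathfrak a$ an $\mathfrak m$-primary ideal. Let $J(t)$ be the test ideal $\tau(\mathfrak a^t)$ in characteristic $p$, or the multiplier ideal $\mathcal J(\mathfrak a^t)$ in characteristic zero. Since $\mathfrak aJ(t)\subseteq J(t+1)$, the module $J(0)/J(t)$ has finite length. So $J$ has finitely many jumps in each bounded interval, and the *multiplicity*
$$m(t)=\operatorname{length}\,J(t-\varepsilon)/J(t)\qquad(0<\varepsilon\ll1)$$
is defined. The *Poincaré series* and its *components* are
$$P(T)=\sum_{t>0}m(t)T^t=\sum_{c\in(0,1]}T^cP_c(T),\qquad P_c(T)=\sum_{j\ge0}m(c+j)T^j .$$
Throughout, $\mathbb N$ contains $0$.

### Previous results

* Galindo and Monserrat [GM] proved rationality for simple complete ideals on smooth complex surfaces. Alberich-Carramiñana, Àlvarez Montaner, Dachs-Cadefau and González-Alonso [AADG] proved $P_c=\frac{m(c)}{1-T}+\frac{\rho_cT}{(1-T)^2}$ for rational surface singularities, where $\rho_c$ is an intersection number.
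* Àlvarez Montaner and Núñez-Betancourt [AN, Theorems 3.2 and 3.8] proved rationality for multiplier ideals in normal rings, and for test ideals in $F$-finite rings that are strongly $F$-regular on the punctured spectrum. For Cohen–Macaulay rings they showed that $m(c+j)$ is a polynomial of degree less than $d$ for $j\gg0$.
* Pande [Pa] independently proved rationality on smooth varieties in characteristic zero. In that setting Pande showed that $m(c+j)$ is a polynomial of degree less than $d$ for all $j\geq0$, and that it is nondecreasing in $j$.

Questions 3.6 and 3.9 of [AN] ask whether polynomiality for all $j\ge 0$ holds for multiplier ideals in normal rings, and for test ideals in strongly $F$-regular rings.

### New results

We strengthen rationality to a classification of the components. Let $\mathcal H_d$ be the set of Hilbert series of finitely generated graded $k[y_1,\dots,y_d]$-modules generated in degrees $0,\dots,d-1$, where $\deg y_i=1$. This set does not depend on the field $k$ (Lemma 2.1).

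**Theorem A (characteristic $p$).**

1. *Let $R$ be any reduced $F$-finite local ring of dimension $d\ge1$, and let $\mathfrak a$ be $\mathfrak m$-primary. Then $P_c\in\mathcal H_d$ for every $c\in(0,1]$, and $P_c=0$ for all but finitely many $c$. In particular, $P(T)$ is rational.*
2. *Conversely, let $d\ge2$, let $k$ be any perfect field of characteristic $p>0$, and let $H\in\mathcal H_d$. There are an $\mathfrak m$-primary ideal of $k[x_1,\dots,x_d]_{(x)}$ and a rational number $c\in(0,1)$ such that $P_c=H$.*

**Theorem B (characteristic zero).** *Let $k$ be algebraically closed of characteristic zero.*

1. *Let $R$ be a local ring of dimension $d\ge1$ of a normal $k$-variety, and let $\mathfrak a$ be $\mathfrak m$-primary. For the multiplier ideals of de Fernex and Hacon, $P_c=0$ for all but finitely many $c\in(0,1]$, and*
$$P_c(T)=\sum_{i=0}^{d-1}b_i\,\frac{T^i}{(1-T)^{i+1}}\qquad\text{with } b_i=b_i(c)\in\mathbb N .$$
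*Equivalently, $m(c+j)=\sum_i b_i\binom ji$ for all $j\ge0$.*
2. *Conversely, let $d\ge2$, let $c\in(0,1)$ be rational, and let $(b_0,\dots,b_{d-1})\in\mathbb N^d$. There is an $\mathfrak m$-primary ideal of $k[x_1,\dots,x_d]_{(x)}$ with $b_i(c)=b_i$ for all $i$.*

Theorem B(1) answers the first question of [AN] affirmatively. Theorem A(2) answers the second negatively, for every $p$ and already in regular rings of dimension two. For example:

* Taking $H=1$ gives an $F$-jumping number $c$ such that none of $c+1,c+2,\dots$ is an $F$-jumping number.
* Taking $H=1+T+\dots+T^n$ shows that the point from which $m(c+j)$ is polynomial has no bound in terms of $d$ and $p$.
* For $d\ge3$, taking $H=T^2/(1-T)^2$ gives the eventual polynomial $j-1$, which never occurs in characteristic zero.

The first parts of the theorems use standard tools, and they allow irrational $c$, which can occur (see [Ur], [Aj]). Most of the work is in the converses. The classification concerns one class modulo $\mathbb Z$ at a time. We do not describe the relations between different classes.

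## 2. Proof of Theorem A(1)

We use the big test ideal, denoted $\tilde\tau$ in [HT]. Let $u$ be a sufficiently high power of a nonzerodivisor $u_0$ with $R_{u_0}$ regular. By [HT, Lemma 2.1],
$$\tau(\mathfrak a^t)=\sum_{e\ge0}\ \sum_{\psi\in\operatorname{Hom}_R(R^{1/p^e},R)}\psi\big((u\,\mathfrak a^{\lceil tp^e\rceil})^{1/p^e}\big).$$
Skoda's theorem [HT, Theorem 4.2] says that if $\mathfrak q$ is a reduction of $\mathfrak a$ with $d$ generators, then $\tau(\mathfrak a^t)=\mathfrak q\,\tau(\mathfrak a^{t-1})$ for $t\geq d$. The proofs in [HT] apply unchanged to real exponents.

The same $u$ can be used for $R$ and $R[X]$, and
$$R[X]^{1/p^e}=\bigoplus_{0\le i<p^e}(R^{1/p^e}\otimes_RR[X])X^{i/p^e}.$$
So the formula shows that test ideals commute with the extension $R\to R[X]_{\mathfrak mR[X]}$. This extension preserves lengths and dimension. We may therefore assume that $R/\mathfrak m$ is infinite, and choose a reduction $\mathfrak q=(f_1,\dots,f_d)$.

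Consider
$$M=\bigoplus_{j\ge0}\tau(\mathfrak a^{c+j-\varepsilon})/\tau(\mathfrak a^{c+j}).$$
It is a graded $(R/\mathfrak a)[y_1,\dots,y_d]$-module, with $y_i$ acting through $f_i$. By Skoda's theorem it is finitely generated in degrees $0,\dots,d-1$. The finite sum $\bigoplus_i\mathfrak m^iM/\mathfrak m^{i+1}M$ is a module over $(R/\mathfrak m)[y_1,\dots,y_d]$, generated in the same degrees, with Hilbert series $P_c$. Finally, $P_c\ne0$ forces $c$ to be congruent modulo $\mathbb Z$ to one of the finitely many jumping numbers in $(0,d]$. ∎

For the converse we need a normal form. Put $S=k[y_1,\dots,y_d]$, ordered lexicographically with $y_1>\dots>y_d$. A monomial ideal is *lex* if, along with each monomial, it contains all larger monomials of the same degree. Macaulay's theorem says that every homogeneous ideal has the Hilbert function of a lex ideal [BH, §4.2].

**Lemma 2.1.** *The elements of $\mathcal H_d$ are exactly the series*
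$$H=\rho\,\frac{T^{d-1}}{(1-T)^d}+\sum_{\nu=1}^bT^{a_\nu}H_{S/I_\nu}(T),\tag{2.1}$$
*where $\rho,b\in\mathbb N$, $0\le a_\nu\le d-1$, and the $I_\nu$ are nonzero proper lex ideals.*

*Proof.* Such series clearly belong to $\mathcal H_d$. Conversely, adding the generators of a module one at a time gives a filtration with quotients $(S/I)(-a)$, where $0\le a\le d-1$. If $I\neq0$, apply Macaulay's theorem. If $I=0$, use the fact that $S(-a)$ has the same Hilbert series as $S(-d+1)\oplus(S/(y_1^{d-1-a}))(-a)$. ∎

## 3. A transfer principle in characteristic $p$

In Sections 3 and 4, $k$ is perfect, $d\ge2$, $R=k[x_1,\dots,x_d]$ and $\mathfrak m=(x_1,\dots,x_d)$. Test ideals commute with localization, so it suffices to work in $R$.

The proof of Theorem A(2) has two steps. Section 4 realizes $H$ by the jumps in $t$ of a mixed test ideal $\tau(g^{1/q}\mathfrak n^t)$. This section shows that such jumps can be reproduced exactly by a single $\mathfrak m$-primary ideal.

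### 3.1. Mixed test ideals

Write $\mathbf 1=(1,\dots,1)$. For a power $Q$ of $p$, define an additive map $\Phi_Q:R\to R$ as follows. For $\alpha\in k$ and $z\in\mathbb Z^d_{>0}$,
$$\Phi_Q(\alpha x^{z-\mathbf 1})=\begin{cases}\alpha^{1/Q}x^{z/Q-\mathbf 1}&\text{if }z\in Q\mathbb Z^d,\\0&\text{otherwise.}\end{cases}$$
For an ideal $I$, the image $\Phi_Q(I)$ is the Frobenius root $I^{[1/Q]}$. For nonzero ideals $\mathfrak a_i$, the ideal $\tau(\prod\mathfrak a_i^{t_i})$ is the increasing union of the ideals $\Phi_Q(\prod\mathfrak a_i^{\lceil t_iQ\rceil})$. We use the following facts from [BMS] and [Pé, §§3–4].

* **(T1)** The ideal $\tau(\prod\mathfrak a_i^{t_i})$ is decreasing in the exponents, and is unchanged when they are increased by sufficiently small amounts. The usual exponent rules hold, such as $\tau((\mathfrak a\mathfrak b^n)^t)=\tau(\mathfrak a^t\mathfrak b^{nt})$.
* **(T2)** We have $\mathfrak a\,\tau(\mathfrak a^{t}\mathfrak c^s)\subseteq\tau(\mathfrak a^{t+1}\mathfrak c^s)$, with equality if $\mathfrak a$ is generated by at most $t+1$ elements.
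* **(T3)** We have $\tau(\prod\mathfrak a_i^{t_i/Q})=\Phi_Q(\tau(\prod\mathfrak a_i^{t_i}))$.

We also use Takagi's summation formula [Ta]:

* **(T4)** $\tau((\mathfrak a+\mathfrak b)^s\mathfrak c^t)=\sum_{0\le u\le s}\tau(\mathfrak a^{s-u}\mathfrak b^u\mathfrak c^t)$.

In our setting the inclusion $\supseteq$ follows from (T1), and $\subseteq$ follows by expanding $(\mathfrak a+\mathfrak b)^{\lceil sQ\rceil}$.

The following small counterexample to polynomiality is independent of the general construction.

**Example 3.1.** Let $p=3$, $R=k[x,y]$, $g=x^3y-xy^3$ and $\mathfrak a=g\mathfrak m+\mathfrak m^6$. Then $P_{7/18}=1$.

Indeed, direct calculation gives $\Phi_3(g^aR)=\Phi_3(g^a\mathfrak m^2)=\mathfrak m^a$ for $a=0,1,2$. By (T1)–(T3) and induction on the number of ternary digits of $s$, we get $\tau(g^s)=\mathfrak m^{\lfloor3s\rfloor}$ for $0\le s<1$.

Counting degrees in the definition shows that the degree $n$ part of $\tau(g^s\mathfrak m^t)$ is $\tau(g^s)_n$ if $n+2>4s+t$, and is zero otherwise. By (T4),
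$$\tau(\mathfrak a^t)_n=\begin{cases}\tau\big(g^{\max(0,\,6t-n-2)}\big)_n&\text{if }n+2>5t,\\0&\text{otherwise.}\end{cases}$$
At $t=7/18+j$ the number $5t$ is not an integer. So the jump in degree $n$ is $(g^iR/g^i\mathfrak m)_n$ with $i=6j-n$, provided that $i\ge0$ and $n+2>5t$, and is zero otherwise. A nonzero jump requires $n=4i$, that is, $n=24j/5$. Then $n+2>5t$ forces $j=n=0$, where the jump has length one.

### 3.2. An auxiliary monomial ideal

Fix an integer $r\ge1$. Embed $S$ in $R$ by
$$y_1=x_1x_d^{r-1},\qquad y_i=x_i\quad(1<i<d),\qquad y_d=x_d^{2r},$$
and let $\mathfrak n=(y_1,\dots,y_d,x_1^r)$. This ideal is $\mathfrak m$-primary.

A monomial with real exponents can be written both as $x^z$ and as $y^\zeta$, where $z_i=\zeta_i$ for $i<d$ and $z_d=(r-1)\zeta_1+2r\zeta_d$. Thus $z\in\mathbb Z^d$ if and only if
$$\zeta\in\Lambda:=\mathbb Z^{d-1}\times\tfrac1{2r}\mathbb Z.$$
Write $|\zeta|=\sum_i\zeta_i$, and define
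$$\phi(x^z)=\phi(y^\zeta)=|\zeta|+\min(0,\zeta_d)=\min\Big\{\frac{(r+1)z_1+z_d}{2r},\ \frac{z_1+z_d}r\Big\}+\sum_{1<i<d}z_i.\tag{3.1}$$
As a function of the exponent, $\phi$ is positively homogeneous and superadditive. On integer exponents it takes values in $\frac1{2r}\mathbb Z$. Moreover,
$$\phi(y_1^sx^z)=s+\phi(x^z)\qquad(s\in\mathbb R).\tag{3.2}$$

Each listed generator of $\mathfrak n$ has $\phi=1$, so monomials in $\mathfrak n^n$ have $\phi\ge n$. Conversely, every monomial of $R$ with $\phi\ge n+d$ lies in $\mathfrak n^n$. To see this, write it as a product of nonnegative real powers of $y_1,\dots,y_d$ if $\zeta_d\ge0$, or of $y_1,\dots,y_{d-1},x_1^r$ if $\zeta_d<0$. These $d$ exponents sum to $\phi$, and we round them down.

For $t\ge0$ define the ideal
$$V(t)=\operatorname{span}_k\{x^{z-\mathbf 1}:z\in\mathbb Z^d_{>0},\ \phi(x^z)>t\}.$$
By the preceding paragraph, there is a constant $C_1$ with $V(n+C_1)\subseteq\mathfrak n^n$ for all $n\in\mathbb N$.

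Call $g\in R$ *adapted of order $N$* if $g=y_1^N+g'$, where $N$ is a positive integer and every monomial of $g'$ has $\phi>N$. For such a $g$ and any $f\in R$,
$$g^if\in V(t+Ni)\iff f\in V(t).\tag{3.3}$$
This follows from (3.2) and superadditivity, by looking at the terms of $x^{\mathbf 1}f$ on which $\phi$ is smallest.

The next lemma is a perturbed form of the Hara–Yoshida formula for test ideals of monomial ideals [HY].

**Lemma 3.2.** *Let $g$ be adapted of order $N$. Then $\tau(g^s\mathfrak n^t)\subseteq V(t+Ns)$ for all $s,t\ge0$. There is $s_0>0$ such that equality holds for all $0\le s\le s_0$ and all $t\ge0$.*

*Proof.* A monomial $x^\alpha$ occurring in an element of $g^{\lceil sQ\rceil}\mathfrak n^{\lceil tQ\rceil}$ satisfies $\phi(x^{\alpha+\mathbf 1})>Q(t+Ns)$. This gives the inclusion.

Write $y_1^N=x^v$. Choose $s_0>0$ such that $\tau(g^{s_0})=R$ and $s_0v_i<1$ for all $i$. Let $s\le s_0$, and let $z\in\mathbb Z^d_{>0}$ satisfy $\phi(x^z)>t+Ns$. Put $n=\lceil sQ\rceil$ and $\alpha=Qz-nv-\mathbf 1$.

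As $Q\to\infty$, the vector $\alpha/Q$ tends to $z-sv$. This limit has positive coordinates, and $\phi(x^{z-sv})>t$ by (3.2). So $x^\alpha\in\mathfrak n^{\lceil tQ\rceil}$ for large $Q$.

The polynomial $g^nx^{\alpha+\mathbf 1}$ is $x^{Qz}$ plus terms with $\phi>Q\phi(x^z)$. Hence $\tau(g^s\mathfrak n^t)$ contains the element
$$\Phi_Q(g^nx^\alpha)\in x^{z-\mathbf 1}+V(\phi(x^z)).$$
It also contains $\mathfrak n^{\lceil t\rceil}$ by (T2), and therefore contains $V(t')$ for large $t'$. Descending induction on the discrete values of $\phi(x^z)$ gives $x^{z-\mathbf 1}\in\tau(g^s\mathfrak n^t)$. ∎

### 3.3. The transfer

**Proposition 3.3.** *Let $g$ be adapted of order $N$, let $q$ be a power of $p$, and let $c_0\in(0,1)$ be rational. Put*
$$\mathcal F(t)=\tau(g^{1/q}\mathfrak n^t)=\Phi_q(gV(qt)).$$
*There are positive integers $M,w$ and a rational $c\in(0,1)$ such that the ideal $\mathfrak a=\mathfrak n\cdot((g)+\mathfrak n^M)^w$ satisfies*
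$$m(c+j)=\dim_k\mathcal F(c_0+j-\varepsilon)/\mathcal F(c_0+j)\qquad\text{for all }j\ge0.$$

*Proof.* **Step 1: moving the exponent of $g$.** Choose $\sigma_0>0$ with $q\sigma_0\le s_0$ and $N\sigma_0<c_0$. For $i\in\mathbb N$, $0\le\sigma\le\sigma_0$ and $t\ge0$, facts (T2), (T3) and Lemma 3.2 give
$$\tau(g^{i+1/q+\sigma}\mathfrak n^t)=g^i\,\Phi_q\big(g\,\tau(g^{q\sigma}\mathfrak n^{qt})\big)=g^i\mathcal F(t+N\sigma).\tag{3.4}$$
The same calculation with $i=\sigma=0$ shows that the two expressions for $\mathcal F$ agree.

We have $V(n+C_1)\subseteq\mathfrak n^n$ and $\mathfrak n^n\mathcal F(0)\subseteq\mathcal F(n)$. So the Artin–Rees lemma gives $C>0$ such that
$$\mathcal F(0)\cap V(t+C)\subseteq\mathcal F(t)\qquad\text{for all }t\ge0.\tag{3.5}$$

**Step 2: replacing $g$ by an $\mathfrak m$-primary ideal.** Choose $M>N$ with $(M-N)\sigma_0/2\ge C$. Put
$$\mathfrak b=(g)+\mathfrak n^M,\qquad W_i(t)=\tau(\mathfrak b^{i+1/q}\mathfrak n^t).$$
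By (T4) and Lemma 3.2,
$$W_i(t)\subseteq V(t+Ni).\tag{3.6}$$

Let $s=i+1/q+\sigma$ with $0\le\sigma\le\sigma_0$. By (T4), $\tau(\mathfrak b^s\mathfrak n^t)=\sum_{0\le u\le s}\tau(g^{s-u}\mathfrak n^{t+Mu})$. For $u\le\sigma$, the summand is $g^i\mathcal F(t+N\sigma+(M-N)u)$ by (3.4), and this is largest at $u=0$. The summands with $u\ge\sigma$ add up to $W_i(t+M\sigma)$, again by (T4). Hence
$$\tau(\mathfrak b^{i+1/q+\sigma}\mathfrak n^t)=g^i\mathcal F(t+N\sigma)+W_i(t+M\sigma).\tag{3.7}$$

**Step 3: avoiding the jumps of the second summand.** By (T2) there is an integer $n_0$ such that $W_{i+1}(t)=\mathfrak bW_i(t)$ for $i\ge n_0$, and $W_i(t+1)=\mathfrak nW_i(t)$ for $t\ge n_0$. So every jump of every $W_i$ is congruent modulo $\mathbb Z$ to a jump of one of $W_0,\dots,W_{n_0}$ in $(0,n_0+1]$. These ideals have finite colength. Thus there is a finite set $\Sigma$ such that all jumps of all the $W_i$ lie in $\Sigma+\mathbb Z$.

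Choose a nonempty open interval $U\subseteq(\sigma_0/2,\sigma_0)$ on which $c_0+(M-N)\sigma\notin\Sigma+\mathbb Z$. For a large integer $w$, the function
$$\sigma\mapsto w(c_0-N\sigma)-1/q-\sigma$$
maps $U$ onto an interval of positive numbers of length greater than one. Fix $\sigma\in U$ at which its value is an integer $i_0$. Put $c=c_0-N\sigma$. Then $c$ is rational, $0<c<1$, and $wc=i_0+1/q+\sigma$.

**Step 4: computing the jumps of $\mathfrak a=\mathfrak n\mathfrak b^w$.** Fix $j\ge0$, and put
$$t=c_0+j,\qquad i=i_0+wj,\qquad W=W_i(t+(M-N)\sigma).$$
For all sufficiently small $\varepsilon\ge0$, equation (3.7) and the choice of $U$ give
$$\tau(\mathfrak a^{c+j-\varepsilon})=\tau(\mathfrak b^{i+1/q+\sigma-w\varepsilon}\mathfrak n^{c+j-\varepsilon})=g^i\mathcal F\big(t-(1+wN)\varepsilon\big)+W.$$
So for small $\varepsilon>0$, multiplication by $g^i$ induces a surjection
$$\mathcal F(t-\varepsilon)/\mathcal F(t)\longrightarrow\tau(\mathfrak a^{c+j-\varepsilon})/\tau(\mathfrak a^{c+j}).$$

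Suppose the class of $f$ is in the kernel. Then $g^i(f-f')\in W$ for some $f'\in\mathcal F(t)$. By (3.6) and the choice of $M$, we have $W\subseteq V(t+C+Ni)$. By (3.3), $f-f'\in V(t+C)$, and by (3.5), $f-f'\in\mathcal F(t)$. Thus the map is an isomorphism. ∎

## 4. Proof of Theorem A(2)

### 4.1. Lex ideals as colon ideals

**Lemma 4.1.** *Let $I\subset S$ be a nonzero proper lex ideal. There are $D\geq 1$ and an ideal $A\subseteq S$, generated by forms of degree $D$ with coefficients in $\mathbb F_p$, such that $y_1^D\in A$ and $A:y_d^D=I$.*

*Proof.* Let $f_1,\dots,f_s$ be monomial generators of $I$, of degrees $e_1,\dots,e_s$. Let $n=\max e_i$, so that $y_1^n\in I$. Put $D=2n(s+1)$ and
$$w_i=y_1^{2ni}y_d^{D-e_i-2ni},\qquad h_i=f_iy_d^{D-e_i}+y_1^{e_i}w_i,\qquad h_i'=y_d^{e_i}w_i .$$
Let $A$ be generated by $y_1^D$ and all the $h_i,h_i'$. Then $A\subseteq I$. Since $y_d^{e_i}h_i-y_1^{e_i}h_i'=f_iy_d^D$, we have $I\subseteq A:y_d^D$. Conversely, let $f$ be a form with $fy_d^D\in A$.

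Suppose $\deg f\ge n$, and let $u$ be a monomial of $f$. Then $uy_d^D\in I$, so some generator has the form $f_i=f'y_d^a$ with $f'\mid u$. Choose a monomial $u'$ of degree $a$ dividing $u/f'$. Since $f'u'\ge_{\rm lex}f_i$, we get $f'u'\in I$, and so $u\in I$.

Suppose $\deg f<n$. Write $fy_d^D=\alpha_0y_1^D+\sum_i(\alpha_ih_i+\alpha_i'h_i')$, with coefficients that are forms of degree $\deg f$. For $1\le i\le s$, the terms whose $y_1$-exponent lies in $[2ni,2n(i+1))$ give
$$\alpha_iy_1^{e_i}+\alpha_i'y_d^{e_i}=0.$$
Hence $y_d^{e_i}\mid\alpha_i$. The terms with $y_1$-exponent less than $2n$ then give $f=\sum_{i=1}^s(\alpha_i/y_d^{e_i})f_i\in I$. ∎

### 4.2. Construction of $g$

We encode several polynomials in the $q$-th root of one polynomial. This device comes from Mustață and Yoshida's proof that every ideal of an $F$-finite regular local ring is a test ideal [MY]. Here we must also control the whole filtration $\mathcal F$.

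Write $H$ as in (2.1), and use §3.2 with $r=\max(\rho,1)$. Choose $\delta\in\mathbb Z[1/p]$ with $0<\delta<1/(2r)$, and put
$$c_0=1/r-\delta.$$
Apply Lemma 4.1 to each $I_\nu$. This gives a degree $D_\nu$ and an ideal $A_\nu$ with generators $h_{\nu l}$.

Choose vectors $\xi_\nu\in\Lambda[1/p]\cap(0,1)^d$ such that

* $|\xi_\nu|=c_0+a_\nu$ and $\xi_{\nu,d}\notin\frac1r\mathbb Z$;
* the first coordinates $\xi_{\nu,1}$ are distinct and different from $1-\delta$.

This is possible because $0<c_0+a_\nu<d$, because $d\ge2$, and because the points of $\Lambda[1/p]$ are dense in the hyperplane $|\xi|=c_0+a_\nu$.

Next choose distinct positive numbers $\eta_{\nu l}\in\mathbb Z[1/p]$, so small that

* $\xi_{\nu,1}+\eta_{\nu l}<1$ and $\xi_{\nu,d}+\eta_{\nu l}<1$;
* $\eta_{\nu l}\notin\frac1{2r}\mathbb Z$ and $\xi_{\nu,d}+\eta_{\nu l}\notin\frac1r\mathbb Z$;
* all the numbers $1-\delta$, $\xi_{\nu,1}$ and $\xi_{\nu,1}+\eta_{\nu l}$ are distinct.

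Put $B_1=1$ and $B_{\nu+1}=B_\nu+D_\nu$. Let $N_0=B_{b+1}+\delta$ if $\rho>0$, and $N_0=B_{b+1}$ if $\rho=0$. For positive integers $K_\nu$, set
$$\pi_\nu=y_1^{B_\nu}\Big(\prod_{1<i<d}y_i\Big)y_d^{K_\nu},$$
and define
$$G_0=y_1^{N_0},\qquad G_\nu=\pi_\nu\,y_d^{D_\nu}\,y^{-\xi_\nu},\qquad G_{\nu l}=\pi_\nu\,h_{\nu l}\,y^{-\xi_\nu}y_1^{-\eta_{\nu l}}.$$
We write $G_\mu$ for any member of this list. All their $y$-exponents are nonnegative.

In the rest of this section, degree means $\deg y^\zeta=|\zeta|$. Each $G_\mu$ is homogeneous. Put $L_\nu=\deg G_\nu$, so that $\deg G_{\nu l}=L_\nu-\eta_{\nu l}$. Put $L_{b+1}=N_0$. Choose $K_b,\dots,K_1$, in that order, so that
$$L_\nu\ge L_{\nu+1}+1\qquad(1\le\nu\le b).\tag{4.1}$$
Then every monomial of every $G_\mu\ne G_0$ has $\phi=\deg>N_0$.

Choose a power $q$ of $p$ such that every $G_\mu$ lies in $\mathbb F_p[x_1^{1/q},\dots,x_d^{1/q}]$, and put
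$$g=\Big(\sum_\mu G_\mu\Big)^q=\sum_\mu G_\mu^q\in R.$$
This polynomial is adapted of order $qN_0$. By Proposition 3.3, it remains to prove
$$\sum_{j\geq0}\dim_k\frac{\mathcal F(c_0+j-\varepsilon)}{\mathcal F(c_0+j)}\,T^j=H.\tag{4.2}$$

### 4.3. Generators of the quotients

Call a monomial $y^\zeta=x^z$ *admissible for $G_\mu$* if all $z_i>0$ and $G_\mu y^\zeta$ has integer $x$-exponents.

The $x$-exponents of each $G_\mu$ lie in a single coset of $\mathbb Z^d$. Different $\mu$ give different cosets, as their first coordinates show. So for $z\in\frac1q\mathbb Z^d_{>0}$, the polynomial $x^{\mathbf 1}\Phi_q(gx^{qz-\mathbf 1})$ equals $G_\mu x^z$ if $x^z$ is admissible for $G_\mu$, and equals zero if it is admissible for no $G_\mu$. Therefore
$$\mathcal G(t):=x^{\mathbf 1}\mathcal F(t)=\operatorname{span}_k\{G_\mu y^\zeta:\ y^\zeta\text{ admissible for }G_\mu,\ \phi(y^\zeta)>t\}.\tag{4.3}$$

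Fix $t=c_0+j$ with $j\geq 0$. The quotient $\mathcal G(t-\varepsilon)/\mathcal G(t)$ is spanned by the admissible products $G_\mu y^\zeta$ with $\phi(y^\zeta)=t$. We list these.

**Products with $G_{\nu l}$.** An admissible monomial has the form $y^{\xi_\nu+\lambda}y_1^{\eta_{\nu l}}$ with $\lambda\in\Lambda$. By (3.1), its value under $\phi$ lies in
$$c_0+\eta_{\nu l}+\tfrac1{2r}\mathbb Z\qquad\text{or}\qquad c_0+\xi_{\nu,d}+\eta_{\nu l}+\tfrac1r\mathbb Z.$$
Neither set contains $t$. So there are no such products.

**Products with $G_\nu$, for $\nu\geq1$.** Here $\zeta=\xi_\nu+\lambda$ with $\lambda\in\Lambda$. If $\zeta_d<0$, then $\phi(y^\zeta)\in c_0+\xi_{\nu,d}+\frac1r\mathbb Z$, so $\phi(y^\zeta)\ne t$. If $\zeta_d\ge0$, then $\phi(y^\zeta)=t$ means $|\lambda|=j-a_\nu$. This forces $\lambda\in\mathbb Z^d$. Since $\zeta\geq0$ and $\xi_\nu\in(0,1)^d$, we get $\lambda\in\mathbb N^d$. So these products span
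$$\pi_\nu y_d^{D_\nu}S_{j-a_\nu}.$$

**Products with $G_0$.** These are distinct monomials. Let $n_j$ be their number. We claim that
$$\sum_jn_jT^j=\rho\,\frac{T^{d-1}}{(1-T)^d}.\tag{4.4}$$
If $\rho=0$, then $r=1$ and admissible monomials have integer $x$-exponents. Their values under $\phi$ lie in $\frac12\mathbb Z$, which does not contain $t$. So $n_j=0$.

If $\rho>0$, then $r=\rho$, and the admissible monomials are the $y_1^{-\delta}x^z$ with $z\in\mathbb Z^d_{>0}$. By (3.2) we must count those $z$ with $\phi(x^z)=j+1/r$. Fix $z_2,\dots,z_{d-1}$, and put $j'=j-\sum_{1<i<d}z_i$. By (3.1), the equation is equivalent to
$$z_d=\max\{\,2(rj'+1)-(r+1)z_1,\ \ rj'+1-z_1\,\}.$$
For an integer $z_1\geq1$, the right side is an integer, and it is positive exactly when $z_1\le rj'$. So there are $r\max(j',0)$ solutions. The generating series is $\frac{rT}{(1-T)^2}\big(\frac T{1-T}\big)^{d-2}$, which proves (4.4).

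### 4.4. Relations

Let $E_0$ be a linear combination of the $n_j$ products with $G_0$, and let $f_\nu\in S_{j-a_\nu}$. We claim that
$$E_0+\sum_\nu\pi_\nu y_d^{D_\nu}f_\nu\in\mathcal G(t)\iff E_0=0\text{ and }f_\nu\in I_\nu\text{ for all }\nu.\tag{4.5}$$

Suppose $f_\nu\in I_\nu$. Then $y_d^{D_\nu}f_\nu\in A_\nu$. So $\pi_\nu y_d^{D_\nu}f_\nu$ is a linear combination of elements
$$\pi_\nu h_{\nu l}y^\lambda=G_{\nu l}\cdot y^{\xi_\nu+\lambda}y_1^{\eta_{\nu l}},\qquad\lambda\in\mathbb N^d,\quad|\lambda|=j-a_\nu.$$
The monomial multiplying $G_{\nu l}$ is admissible and has $\phi=t+\eta_{\nu l}>t$. This proves "$\Leftarrow$".

Now assume the left side of (4.5). Every monomial occurring in an element of $\mathcal G(t)$, or in $\pi_\nu y_d^{D_\nu}f_\nu$, has $\phi>N_0+t$. The monomials of $E_0$ have $\phi=N_0+t$ by (3.2). Hence $E_0=0$.

The space $\mathcal G(t)$ is graded by degree, and the remaining summands have the distinct degrees $L_\nu+t$. So each $\pi_\nu y_d^{D_\nu}f_\nu$ is a linear combination of products $G_\mu y^\zeta$ from (4.3) of degree $L_\nu+t$. Since $|\zeta|\ge\phi(y^\zeta)>t$, each such product has $\deg G_\mu<L_\nu$. By (4.1) there are two cases.

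* **$G_\mu$ is $G_0$, or is $G_{\nu'}$ or $G_{\nu'l}$ with $\nu'>\nu$.** Every monomial of $G_\mu$ has $y_1$-exponent greater than $B_{\nu+1}-1$, and $\zeta_1>0$. The $y_1$-exponents of the product are integers, so they are at least $B_{\nu+1}=B_\nu+D_\nu$.

* **$G_\mu=G_{\nu l}$.** Write $y^\zeta=y^{\xi_\nu+\lambda}y_1^{\eta_{\nu l}}$ with $\lambda\in\Lambda$. Comparing degrees gives $|\zeta|=t+\eta_{\nu l}$. So $|\lambda|=j-a_\nu$, and hence $\lambda\in\mathbb Z^d$. Admissibility gives $\lambda_i\ge0$ for $i<d$. The inequality $\phi(y^\zeta)>t$ gives $\zeta_d>-\eta_{\nu l}$, so $\lambda_d>-\xi_{\nu,d}-\eta_{\nu l}>-1$. Thus $\lambda\in\mathbb N^d$, and the product is $\pi_\nu h_{\nu l}y^\lambda\in\pi_\nu A_\nu$.

Consequently there is $h\in A_\nu$ such that every monomial of $y_d^{D_\nu}f_\nu-h\in S$ has $y_1$-exponent at least $D_\nu$. Since $y_1^{D_\nu}\in A_\nu$, we get $y_d^{D_\nu}f_\nu\in A_\nu$. So $f_\nu\in I_\nu$, which proves (4.5).

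It follows that
$$\dim_k\mathcal F(t-\varepsilon)/\mathcal F(t)=n_j+\sum_\nu\dim_k(S/I_\nu)_{j-a_\nu}.$$
Together with (4.4) and (2.1), this is (4.2). Theorem A is proved. ∎

## 5. Proof of Theorem B(1)

From now on $k$ is algebraically closed of characteristic zero and $X=\operatorname{Spec}R$. All schemes below arise from schemes of finite type over $k$ by localizing the base, so resolution of singularities and Bertini's theorem apply.

We use relative Kawamata–Viehweg vanishing [KMM, Theorem 1-2-3] in the following form. Let $Y$ be regular and projective over $X$, with each component generically finite over its image. If $\Delta$ is a $\mathbb Q$-divisor that is nef over $X$ and whose fractional part has simple normal crossing (snc) support, then $H^1(Y,K_Y+\lceil\Delta\rceil)=0$.

For such a $Y$, suppose that $\mathfrak a\mathcal O_Y=\mathcal O_Y(-F)$ for a divisor $F$. Let $L$ be a $\mathbb Q$-divisor that is nef over $X$. Suppose that an snc divisor $B$ contains the supports of $F$ and of the fractional part of $L$. For $0\le s\le t$, put
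$$\Gamma_Y(t)=H^0(Y,K_Y+\lceil L-tF\rceil),\qquad\ell_Y(s,t)=\operatorname{length}_R\Gamma_Y(s)/\Gamma_Y(t).$$
This length is finite, because the quotient is killed by a power of $\mathfrak a$. The next lemma is a form of the standard adjunction sequence (compare [La, §9.5]).

**Lemma 5.1.** *Let $f\in\mathfrak a$ satisfy $\operatorname{div}_Yf=F+H$. Assume that $H$ is regular, has no component in $B\cup\operatorname{Supp}L$, and that $H+B$ is snc. Define $\Gamma_H$ and $\ell_H$ using $L|_H$ and $F|_H$. Then*
$$\ell_Y(s+1,t+1)=\ell_Y(s,t)+\ell_H(s,t).$$

*Proof.* Multiplication by $f$ identifies $\mathcal O_Y(H)$ with $\mathcal O_Y(-F)$. By transversality, rounding commutes with restriction to $H$. So the residue sequence gives
$$0\to\Gamma_Y(t)\xrightarrow{\ f\ }\Gamma_Y(t+1)\to\Gamma_H(t)\to H^1(Y,K_Y+\lceil L-tF\rceil).$$
The last group vanishes, because $L$ and $-F$ are nef. If $t$ is irrational, we first increase it slightly to a rational number, which does not change the rounding. The sequences for $s$ and $t$ are compatible with the inclusions, and the snake lemma finishes the proof. ∎

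We recall the definition from [dFH, §4]. For $n\geq1$, take a projective log resolution $Y\to X$ of $\mathfrak a$ and of the fractional ideal $\mathcal O_X(-nK_X)$. Write $\mathcal O_X(-nK_X)\mathcal O_Y=\mathcal O_Y(nL)$. With compatible canonical divisors, set $\mathcal J_n(\mathfrak a^t)=\Gamma_Y(t)$. For each $t$, we have $\mathcal J(\mathfrak a^t)=\mathcal J_n(\mathfrak a^t)$ for all sufficiently divisible $n$. The divisor $L$ is nef, since $\mathcal O_Y(nL)$ is globally generated.

Fix $n$ and put $Y_0=Y$. Let $Y_{i+1}\subset Y_i$ be the zero scheme of a general $k$-linear combination of generators of $\mathfrak a$, viewed as a section of $\mathcal O_{Y_i}(-F)$. By Bertini's theorem, the hypotheses of Lemma 5.1 hold at each step. In particular, no component of $Y_i$ lies in the exceptional locus.

The closed fibre of $Y_i$ has dimension at most $d-1-i$. Since $Y_d$ is proper over a local ring and has empty closed fibre, it is empty. Iterating Lemma 5.1 gives
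$$\ell_Y(s+j,t+j)=\sum_{i=0}^{d-1}\binom ji\,\ell_{Y_i}(s,t)\qquad(j\ge0).\tag{5.1}$$

Now fix $c\in(0,1]$ and an integer $j_0\ge d-1$. Choose one $\varepsilon\in(0,c)$ that computes $m(c+j)$ for all $0\le j\le j_0$. Then choose one $n$ that computes the multiplier ideals at all the corresponding exponents $c+j$ and $c+j-\varepsilon$. By (5.1),
$$m(c+j)=\sum_{i=0}^{d-1}b_i\binom ji\quad(0\le j\le j_0),\qquad b_i=\ell_{Y_i}(c-\varepsilon,c)\in\mathbb N.$$
The $b_i$ are determined by $m(c),\dots,m(c+d-1)$, so they do not depend on $j_0$. Hence the formula holds for all $j$. It also shows that $P_c\ne0$ only if $c$ is congruent to one of the finitely many jumping numbers in $(0,d]$. ∎

## 6. Proof of Theorem B(2)

Let $R=k[x_1,\dots,x_d]_{(x)}$ and fix a rational $c\in(0,1)$. We prescribe the $b_i$ one at a time, by induction over a larger class of spaces.

A *model of dimension $e\geq1$* is a nonempty regular scheme $Y$, projective over $X$ and of dimension $e$ at each closed point, such that:

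* $Y\to X$ is a closed immersion over the punctured spectrum;
* the reduced closed fibre $E$ is an snc divisor;
* there is an effective divisor $A$ with support $E$ such that $-A$ is ample.

For an $\mathfrak m$-primary ideal $\mathfrak a\subset R$, define $m_Y(\mathfrak a;t)=\ell_{Y'}(t-\varepsilon,t)$, computed with $L=0$ on a log resolution $Y'\to Y$ of $\mathfrak a\mathcal O_Y$. This does not depend on $Y'$, because
$$\Gamma_{Y'}(t)=H^0\big(Y,\omega_Y\otimes\mathcal J((\mathfrak a\mathcal O_Y)^t)\big).$$
The blowup of $\mathfrak m$ is a model of dimension $d$, and for it $m_Y(\mathfrak a;t)=m(t)$. So Theorem B(2) follows from the next proposition.

**Proposition 6.1.** *Let $Y$ be a model of dimension $e$, let $n\geq1$, and let $b_0,\dots,b_{e-1}\in\mathbb N$. If $e=1$, assume that $E$ has at least $b_0$ points. Then there is an $\mathfrak m$-primary ideal $\mathfrak a\subseteq\mathfrak m^n$ such that*
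$$m_Y(\mathfrak a;c+j)=\sum_{i=0}^{e-1}b_i\binom ji\qquad\text{for all }j\ge0.$$

*Proof.* We first note a lifting property:

$(*)$ For $a\gg0$, every section of $\mathcal O_Y(-aE)$ is the image of an element of $\mathfrak m^n$.

Indeed, $R'=H^0(Y,\mathcal O_Y)$ is finite over $R$, and the cokernel of $R\to R'$ is killed by some $\mathfrak m^{l}$. So $\mathfrak m^{n+l}R'$ lies in the image of $\mathfrak m^n$. The module $\bigoplus_iH^0(Y,\mathfrak m^i\mathcal O_Y)$ is finitely generated over the Rees algebra of $\mathfrak m$ [EGA, 3.3.2]. Hence $H^0(Y,\mathfrak m^i\mathcal O_Y)\subseteq\mathfrak m^{n+l}R'$ for large $i$. Finally, $\mathcal O_Y(-aE)\subseteq\mathfrak m^i\mathcal O_Y$ for large $a$.

**The case $e=1$.** Here $Y$ is a regular semilocal affine scheme of dimension one. Choose large integers $z_P$, for $P\in E$, such that $cz_P\in\mathbb Z$ for exactly $b_0$ of the points. By the Chinese remainder theorem and $(*)$, some $f\in\mathfrak m^n$ has order $z_P$ at each $P$. Put $\mathfrak a=(f)+\mathfrak m^{n'}$ with $n'$ large. Then $F=\sum z_PP$, and
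$$m_Y(\mathfrak a;c+j)=\#\{P:(c+j)z_P\in\mathbb Z\}=b_0.$$

Now let $e\ge2$.

**Step 1: a function with prescribed orders.** Choose $b_0$ distinct closed points in the regular locus of $E$. Let $\beta:Y_1\to Y$ be their blowup, with exceptional divisors $D_1,\dots,D_{b_0}\cong\mathbb P^{e-1}$. This is again a model. Write $E_{Y_1}$ for its reduced closed fibre.

Since $0<c<1$, there is a positive integer $\mu$ with $e-1<c\mu<e$. For a large integer $l$ with $cl\in\mathbb Z$, put
$$Z=\beta^*(lA-\mu E)+\mu\sum_iD_i .$$
All its coefficients are positive, and they tend to infinity with $l$. The coefficient of each $D_i$ in $cZ$ is an integer. Every other coefficient of $cZ$ has fractional part $e-c\mu\neq0$.

Let $\mathcal I$ be the ideal sheaf of the chosen points. For large $l$, the sheaf $\mathcal I^\mu(-lA+\mu E)$ is globally generated. Hence so is $\mathcal O_{Y_1}(-Z)$. By Bertini's theorem and $(*)$, there is $f\in\mathfrak m^n$ with
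$$\operatorname{div}_{Y_1}f=Z+H,$$
where $H$ is regular, has no component in $E_{Y_1}$, and $H+E_{Y_1}$ is snc.

Let $C$ be the strict transform of a curve in $E$. Then $H\cdot C=-Z\cdot C$ tends to infinity with $l$. So we may assume that $H$ is nonempty and, when $e=2$, that it meets $E_{Y_1}$ in at least $b_1$ points. Thus $H$ is a model of dimension $e-1$.

**Step 2: the ideal.** Choose $n'\geq n$ with $\mathfrak m^{n'}\mathcal O_{Y_1}\subseteq\mathcal O_{Y_1}(-Z)$. Apply the induction hypothesis to $H$, $n'$ and $(b_1,\dots,b_{e-1})$, obtaining $\mathfrak a'\subseteq\mathfrak m^{n'}$. Put $\mathfrak a=(f)+\mathfrak a'$. Since $\mathfrak a\mathcal O_H=\mathfrak a'\mathcal O_H$,
$$m_H(\mathfrak a;c+j)=\sum_{i=1}^{e-1}b_i\binom j{i-1}.\tag{6.1}$$
Moreover,
$$\mathcal O_{Y_1}(-Z-H)\subseteq\mathfrak a\mathcal O_{Y_1}\subseteq\mathcal O_{Y_1}(-Z).\tag{6.2}$$

**Step 3: the initial value.** For $t<1$, the two outer ideals in (6.2) both have multiplier ideal $\mathcal O_{Y_1}(-\lfloor tZ\rfloor)$ with exponent $t$. So the middle one does too. We have $\lfloor cZ\rfloor-\lfloor(c-\varepsilon)Z\rfloor=\sum D_i$. Also $H^1(Y_1,K_{Y_1}-\lfloor cZ\rfloor)=0$, because $-Z$ is nef. By adjunction,
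$$m_Y(\mathfrak a;c)=\sum_ih^0\big(D_i,\ K_{D_i}-\lfloor cZ\rfloor|_{D_i}\big).$$
On $D_i$, the divisor $-cZ$ has degree $c\mu$, and the fractional part of $cZ$ has degree $e-c\mu$. So $-\lfloor cZ\rfloor$ has degree $e$. Each line bundle in the sum is therefore trivial, and
$$m_Y(\mathfrak a;c)=b_0.\tag{6.3}$$

**Step 4: the recursion.** Write $\mathfrak a\mathcal O_{Y_1}=\mathfrak c\cdot\mathcal O_{Y_1}(-Z)$. By (6.2), the ideal $\mathfrak c$ contains $\mathcal O_{Y_1}(-H)$.

Apply Hironaka's order reduction to the marked ideal $(\mathfrak c\mathcal O_H,1)$, with boundary $E_{Y_1}|_H$ [Ko, Theorem 3.69]. It gives a finite sequence of blowups of $H$ with the following properties. Each centre is regular, has normal crossings with the current boundary, and lies in the zero locus of the current ideal. At each step, the new ideal is the pullback divided by the ideal of the exceptional divisor. The final ideal is the unit ideal.

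Blow up the same centres in the ambient scheme, starting from $Y_1$. At each step the pullback of $H$ is its strict transform plus the exceptional divisor. The strict transform remains regular, and its union with the reduced closed fibre remains snc. The divided transform of $\mathfrak c$ contains the ideal of the strict transform of $H$, and restricts there to the divided transform of $\mathfrak c\mathcal O_H$. At the end it is therefore the unit ideal.

We obtain a log resolution $Y_2\to Y_1$ with $\mathfrak a\mathcal O_{Y_2}=\mathcal O_{Y_2}(-F)$ and $\operatorname{div}_{Y_2}f=F+H_2$. Here $H_2$ is the strict transform of $H$, and it is transversal to $F$. Lemma 5.1 gives
$$m_Y(\mathfrak a;c+j+1)=m_Y(\mathfrak a;c+j)+m_H(\mathfrak a;c+j).$$
Together with (6.1), (6.3) and Pascal's rule, this proves the proposition, and hence Theorem B. ∎
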